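\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Two weak solutions with measure data]{Two weak solutions of quasilinear Lane--Emden equations involving measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.} We consider the problem
\[
-\Delta_p u=u^q\sigma+k\mu\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\]
where $1<p<N$, $q>p-1$, $\Omega$ is any domain of $\R^N$, and $\sigma,\mu$ are nonnegative Radon measures. The datum $\mu$ is arbitrary on a compact set and has finite energy away from it, and $\mathcal D^{1,p}_0(\Omega)$ embeds compactly in $L^{q+1}(\sigma)$. We prove that there is a solution at the extremal value $k^*$, and that there are two for every $k\in(0,k^*)$. In particular, if $\Omega$ is bounded, $\sigma=dx$ and $q<p^*-1$, then the capacity condition of Phuc and Verbitsky, which is necessary for one solution, already gives two. The bound on $q$ is sharp for every $p$.
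\end{quote}

\section{Introduction}

We are concerned with the number of nonnegative solutions of
\begin{equation}\tag{$P_k$}
\left\{\begin{aligned}
-\Delta_p u&=u^q\sigma+k\mu&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}
Here $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$, $1<p<N$, $q>p-1$ and $k>0$. The domain $\Omega$ may be unbounded or equal to $\R^N$, and $\sigma,\mu$ are nonzero nonnegative Radon measures in $\Omega$. We write $p^*=\frac{Np}{N-p}$.

For an absorption term, the theory of B\'enilan and Brezis \cite{BB} gives at most one solution, and the size of the measure plays no role. A source term changes both facts. Existence is well understood. Necessary and sufficient conditions were found for $p=2$ by Baras and Pierre \cite{BP}, Adams and Pierre \cite{AP}, and Kalton and Verbitsky \cite{KV}, and for all $p$ by Phuc and Verbitsky \cite{PV}. If $\Omega$ is bounded, $\sigma=dx$ and $\mu$ has compact support, it is proved in \cite{PV} that $(P_k)$ has a renormalized solution for some $k>0$ if and only if
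\begin{equation}\label{cap}
\mu(E)\le C\,\mathrm{Cap}_{p,\frac q{q-p+1}}(E)\quad\text{for all compact }E\subset\Omega,
\end{equation}
where $\mathrm{Cap}$ is the Bessel capacity. This is no restriction when $q<\frac{N(p-1)}{N-p}$.

Much less is known about multiplicity. For $p=2$ and Dirac masses, two solutions were found by Lions \cite{L} in bounded domains, and by Naito and Sato \cite{NS} for the operator $-\Delta+1$ in $\R^N$. Chen, Felmer and Yang \cite{CFY}, whose paper is our starting point, treated $-\Delta u=Vu^q+k\delta_0$ in $\R^N$. They obtained a second solution for $k$ below an explicit constant, under conditions on $V$ that make $\mathcal D^{1,2}(\R^N)\hookrightarrow L^{q+1}(V\,dx)$ compact. Semilinear problems with more general measures were studied under growth restrictions in \cite{AQ,FS}, and the extremal value of $k$ under integrability conditions on the potential of $\mu$ in \cite{IK}. Tarantello \cite{T} found two solutions at the critical exponent for small data of finite energy. Related quasilinear problems appear in \cite{AB,SC}. To our knowledge, multiplicity has not been established for the whole class \eqref{cap}, even for $p=2$ and small $k$. We establish it for all $p$ and for every $k$ below the threshold of existence.

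Let $X=\mathcal D^{1,p}_0(\Omega)$ be the completion of $C_c^\infty(\Omega)$ for the norm $\|u\|=\|\nabla u\|_{L^p}$. Our assumption on the weight is that
\begin{equation}\label{sig}
\text{the embedding }X\hookrightarrow L^{q+1}(\sigma)\text{ is compact.}
\end{equation}
Fix a compact set $K\subset\Omega$, possibly empty, and let
\[
\cC=\{1-\zeta:\ \zeta\in C_c^\infty(\Omega),\ 0\le\zeta\le1,\ \zeta=1\text{ near }K\}.
\]
We assume that the datum has finite energy away from $K$, that is,
\begin{equation}\label{mu}
\eta\mu\in X^*\quad\text{for all }\eta\in\cC .
\end{equation}
This covers every measure with compact support and every measure in $X^*$.

A {\it supersolution} of $(P_k)$ is a nonnegative $p$-superharmonic function $u$ whose Riesz measure satisfies $-\Delta_pu\ge u^q\sigma+k\mu$. It is a {\it weak solution} if equality holds and
\begin{equation}\label{bc}
\eta u\in X\quad\text{for all }\eta\in\cC .
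\end{equation}
Condition \eqref{bc} expresses the boundary condition. It also forbids singularities of infinite energy outside $K$, so a second solution cannot be produced by inserting them. Set
\[
k^*=\sup\{k\ge0:\ (P_k)\text{ has a supersolution}\}.
\]
We begin with the existence of one solution.

\begin{theorem}\label{t1}
Assume \eqref{sig} and \eqref{mu}. Then $k^*<\infty$, and $(P_k)$ has a weak solution whenever $0<k\le k^*$.
\end{theorem}

The main result of the paper is the following.

\begin{theorem}\label{t2}
Assume \eqref{sig} and \eqref{mu}. For every $k\in(0,k^*)$, problem $(P_k)$ has two weak solutions $u$ and $U$ with $u\le U$ and $u\not\equiv U$.
\end{theorem}

\begin{corollary}\label{cor}
Let $\Omega$ be bounded, $\sigma=dx$ and $p-1<q<p^*-1$. Let $\mu$ have compact support and satisfy \eqref{cap}. Then $0<k^*<\infty$, and $(P_k)$ has at least two weak solutions for $0<k<k^*$, at least one for $k=k^*$, and none for $k>k^*$.
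\end{corollary}

Compactness in \eqref{sig} cannot be weakened to continuity, and the range of $q$ in the corollary cannot be enlarged. In particular, the result of \cite{T} does not extend to all data for which the problem is solvable.

\begin{theorem}\label{t3}
Let $q\ge p^*-1$, $m=\frac p{q-p+1}$, $\Omega=B_1(0)$, $\sigma=dx$, $\mu=|x|^{-mq}dx$ and $K=\{0\}$. There is $k_0>0$ such that, among functions bounded outside each neighbourhood of the origin, $(P_k)$ has exactly one weak solution for $0<k\le k_0$ and none for $k>k_0$. If $q=p^*-1$, every weak solution belongs to this class.
\end{theorem}

In \cite{NS,CFY} the second solution is found by subtracting the minimal one. This removes the measure, and linearized stability then bounds the Palais--Smale sequences. That argument relies on the linearity of the operator. For $p\neq2$ one can approximate $\mu$ by measures of finite energy, but we know no uniform energy bound for the resulting mountain pass solutions. In the limit they might merge with the first solution, or their $q$-th powers might concentrate and add a measure to the equation.

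Our proof does without such a bound. Let $T$ be the order preserving map $u\mapsto(-\Delta_p)^{-1}(u^q\sigma+k\mu)$ of an approximate problem. A penalized mountain pass gives either a second solution with a uniform bound, or arbitrarily large supersolutions whose energy exceeds that of the first solution by a bounded amount. In the latter case their orbits under $T$ descend to the first solution in a large number of steps. We read these orbits backwards and obtain in the limit an infinite chain
\[
u\lneq y_0\le y_1\le\cdots,\qquad -\Delta_py_i=y_{i+1}^q\sigma+k\mu .
\]
Then $U=\sup_i y_i$ is a solution by monotone convergence.

Entire monotone orbits are classical for compact order preserving maps \cite{DH}, and the alternative between a critical point and a solution with a multiplier is in the spirit of \cite{S}. What makes them usable here are estimates, uniform in the approximation, for the part of a function lying above a barrier. We do not use uniqueness for the $p$-Laplacian with singular measure data, on which see \cite{DKM}.

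Section 2 contains the approximation and the proof of Theorem \ref{t1}. The uniform estimates are derived in Section 3. Theorem \ref{t2} is proved in Section 4 and Theorem \ref{t3} in Section 5. The facts that we need from potential theory are stated in the Appendix.

\section{First solution}

In Sections 2--4 we assume \eqref{sig} and \eqref{mu}. We write $|\cdot|_\sigma$ for the norm of $L^{q+1}(\sigma)$, and we fix a closed ball $B\subset\Omega$ with $\sigma(B)>0$. Measures converge in the sense of $C_c(\Omega)^*$. The constants $c,C$ never depend on the approximation index $n$.

\begin{lemma}\label{univ}
Let $y\ge0$ be $p$-superharmonic with $\nu:=-\Delta_py\ge y^q\sigma'$, where $\sigma'$ is a measure with $\sigma'(B)\ge\frac12\sigma(B)$. For each compact $S\subset\Omega$,
\[
\int_S(y^{p-1}+|\nabla y|^{p-1})\,dx+\nu(S)\le C_S,
\]
with $C_S$ independent of $y$ and $\sigma'$.
\end{lemma}

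\begin{proof}
Proposition \ref{A1} gives $\frac12\sigma(B)(\inf_By)^q\le\nu(B)\le C(\inf_By)^{p-1}$. Hence $\inf_By\le C$, and we apply the same proposition on $S$.
\end{proof}

Next we approximate the data while keeping a given barrier. The use of truncations for this purpose follows \cite{PV}.

\begin{lemma}\label{appr}
Let $g\ge0$ be $p$-superharmonic and $h=\Lambda g$ with $\Lambda\ge1$. Suppose that $-\Delta_pg\ge h^q\sigma+k\mu$. There are increasing Borel sets $A_n\Subset\Omega$ and nonnegative measures $\mu_n\in X^*$ such that, with $\sigma_n=\chi_{A_n}\sigma$:

$(i)$ $g$ is bounded on each $A_n$, $\sigma(\Omega\setminus\bigcup A_n)=0$ and $\sigma_n(B)\ge\frac12\sigma(B)$;

$(ii)$ $\mu_n\to\mu$, and for each $\eta\in\cC$ we have $\eta\mu_n\le\eta\mu$ for large $n$;

$(iii)$ $\G[h^q\sigma_n+k\mu_n]\le g$, where $\G=(-\Delta_p)^{-1}:X^*\to X$.
\end{lemma}

\begin{proof}
Let $\nu=-\Delta_pg$. Write $\nu=\nu^d+\nu^c$ and $\mu=\mu^d+\mu^c$, where the first parts vanish on sets of zero $p$-capacity and the second parts are concentrated on such a set. Then $h^q\sigma+k\mu^d\le\nu^d$ and $k\mu^c\le\nu^c$. By \eqref{mu}, $\mu^c$ is carried by $K$, so $k\mu^c=a\nu^c$ with $0\le a\le\chi_K$. By Proposition \ref{A3},
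\[
\tau_n:=-\Delta_p\min\{g,n\}-\chi_{\{g<n\}}\nu^d\ge0,\qquad\tau_n\to\nu^c .
\]
Choose $a_j\in C_c(\Omega)$ with $0\le a_j\le1$, supported within distance $1/j$ of $K$, such that $a_j\to a$ in $L^1(\nu^c)$. If $j(n)\to\infty$ slowly enough, then $a_{j(n)}\tau_n\to k\mu^c$. Take an exhaustion $\Omega_n\Subset\Omega$ and set
\[
A_n=\Omega_n\cap\{g<n\},\qquad \mu_n=\chi_{A_n}\mu^d+k^{-1}a_{j(n)}\tau_n .
\]
Since $\{g=\infty\}$ has zero capacity, $(i)$ and $(ii)$ hold after discarding finitely many $n$. The measure $h^q\sigma_n+k\mu_n$ has compact support and is at most $-\Delta_p\min\{g,n\}$. It therefore belongs to $X^*$, and $(iii)$ follows from Proposition \ref{A4}.
\end{proof}

For nonnegative $y$ in $L^{q+1}(\sigma_n)$ and in $X$ respectively, define
\[
T_ny=\G[y^q\sigma_n+k\mu_n],\qquad
J_n(y)=\frac1p\|y\|^p-\int\frac{y^{q+1}}{q+1}\,d\sigma_n-k\int y\,d\mu_n .
\]
The map $T_n$ preserves order and is continuous from $L^{q+1}(\sigma_n)$ to $X$. Thus a monotone orbit which is dominated in $L^{q+1}(\sigma_n)$ converges in $X$ to a fixed point. By convexity,
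\[
\frac1p\|y\|^p-\frac1p\|T_ny\|^p\ge\int(y-T_ny)(y^q\,d\sigma_n+k\,d\mu_n).
\]
Hence the energy decreases along orbits:
\begin{equation}\label{dec}
J_n(y)-J_n(T_ny)\ge\int\beta(y,T_ny)\,d\sigma_n,\qquad\beta(a,b):=\int_b^a(a^q-t^q)\,dt\ge0 .
\end{equation}

The next lemma will give \eqref{bc}. It applies to supersolutions whose energy cannot be lowered much by decreasing them.

\begin{lemma}\label{off}
For each $\eta\in\cC$ there is $\eta_1\in\cC$ with the following property for all large $n$. Let $b,y\in X$ satisfy $0\le b\le y$, $\|\eta_1b\|\le M$, $-\Delta_py\ge y^q\sigma_n$ and
\begin{equation}\label{sub}
J_n(y)\le J_n(v)+M\quad\text{for all }v\in X\text{ with }b\le v\le y .
\end{equation}
Then $\|\eta y\|\le C(\eta,M)$.
\end{lemma}

\begin{proof}
Choose $\eta_0,\eta_1\in\cC$ with $\eta_0=1$ on $\supp\eta$ and $\eta_1=1$ on $\supp\eta_0$. Let $n$ be so large that $\eta_1\mu_n\le\eta_1\mu$. Put $S=\supp(1-\eta_0)$, $O_t=\{\eta_0>t\}$ and
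\[
e(t)=\int_{O_t}|\nabla y|^pdx+\Big(\int_{O_t}y^{p^*}dx\Big)^{p/p^*}.
\]
For $0\le t<t'\le\frac12$, let $\bar t=\frac12(t+t')$ and
\[
\psi=\min\Big\{1,\frac{(\eta_0-t)_+}{\bar t-t}\Big\},\qquad\theta=1-\psi,\qquad Z=(t'-t)^{-p}\int_{S\cap O_t}y^pdx .
\]
Then $\int y^p|\nabla\psi|^pdx\le CZ$.

We use $v=\theta y+\psi b$ in \eqref{sub}. It equals $y$ outside $O_t$, and on $O_t$ we have $v\ge\theta y$ and $|\nabla v|\le\theta|\nabla y|+|\nabla b|+y|\nabla\psi|$. Moreover $\int(y-v)\,d\mu_n\le\|\eta_1\mu\|_{X^*}\|\psi y\|$. By Young's inequality, for every $\epsilon>0$,
\[
\int\frac{1-\theta^p}p|\nabla y|^pdx\le\int\frac{1-\theta^{q+1}}{q+1}y^{q+1}d\sigma_n+\epsilon e(t)+C_\epsilon(1+Z).
\]
Testing $-\Delta_py\ge y^q\sigma_n$ with $(1-\theta^{q+1})y$ gives
\[
\int(1-\theta^{q+1})y^{q+1}d\sigma_n\le\int(1-\theta^{q+1})|\nabla y|^pdx+\epsilon e(t)+C_\epsilon Z .
\]
Now
\[
\frac{1-\theta^p}p-\frac{1-\theta^{q+1}}{q+1}=\int_\theta^1(r^{p-1}-r^q)\,dr
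\]
is nonnegative, and it is a positive constant on $O_{\bar t}$. Consequently
\[
\int_{O_{\bar t}}|\nabla y|^pdx\le C\epsilon e(t)+C_\epsilon(1+Z).
\]
The Sobolev inequality, applied to $y$ times the analogous cutoff between $\bar t$ and $t'$, gives $e(t')\le C\int_{O_{\bar t}}|\nabla y|^pdx+CZ$. By Lemma \ref{univ} and H\"older's inequality between the exponents $p-1$ and $p^*$, we have $\int_{S\cap O_t}y^pdx\le Ce(t)^\vartheta$ with $\vartheta=\frac{p^*}{p(p^*-p+1)}<1$. For small $\epsilon$ we arrive at
\[
e(t')\le\tfrac12e(t)+C(t'-t)^{-\alpha},\qquad\alpha=\frac p{1-\vartheta}.
\]
We iterate this along $t_j=\tau^j/2$, where $\tau<1$ and $\tau^\alpha>\frac12$. Since $e$ is bounded, we obtain $e(\frac12)\le C$, and the lemma follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t1}.}
If $(P_k)$ has a supersolution, Lemma \ref{univ} gives $k\mu(S)\le C_S$. Hence $k^*<\infty$. Suppose that $k^*>0$ and take supersolutions for parameters $k_j\to k^*$. By Lemma \ref{univ}, Proposition \ref{A2} and Fatou's lemma, a subsequence converges to a supersolution $g$ of $(P_{k^*})$.

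Let $0<k\le k^*$ and apply Lemma \ref{appr} with $h=g$. As $T_ng\le g$, the orbit $T_n^j0$ increases to a fixed point $\underline u_n\le g$. If $v\in X$ and $0\le v\le\underline u_n$, then $T_n^j0\le T_n^jv\le\underline u_n$. Thus $T_n^jv\to\underline u_n$ in $X$, and $J_n(v)\ge J_n(\underline u_n)$ by \eqref{dec}. Lemma \ref{off} with $b=0$ shows that $\eta\underline u_n$ is bounded in $X$ for each $\eta\in\cC$. Since $g^q\in L^1_{loc}(\sigma)$, Proposition \ref{A2} and dominated convergence show that a subsequence converges to a weak solution. \hfill$\Box$

\section{Stability estimates}

The following inequality takes the place of linearized stability. For $a,b\in\R^N$ let
\[
\cB(a,b)=\tfrac1p|a|^p-\tfrac1p|b|^p-|b|^{p-2}b\cdot(a-b).
\]
We recall that
\begin{equation}\label{breg}
c\,(|b|+|a-b|)^{p-2}|a-b|^2\le\cB(a,b)\le(|a|^{p-2}a-|b|^{p-2}b)\cdot(a-b).
\end{equation}

\begin{lemma}\label{key}
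Let $s>1$ and $y,w\in X$, where $w$ is positive and $p$-superharmonic. Then
\[
\|(y-sw)_+\|^p\le C(p,s)\int_{\{y>w\}}\cB(\nabla y,\nabla w)\,dx .
\]
\end{lemma}

\begin{proof}
Put $v=(y-w)_+$, $\xi=v/(v+w)$ and $Q=(|\nabla w|+|\nabla v|)^{p-2}|\nabla v|^2$. The nonnegative function $v^2/(v+w)$ lies in $X$, and its gradient is $(2\xi-\xi^2)\nabla v-\xi^2\nabla w$. Testing $-\Delta_pw\ge0$ with it, we find
\[
\int\xi^2|\nabla w|^pdx\le2\int\xi|\nabla w|^{p-1}|\nabla v|\,dx\le\frac12\int\xi^2|\nabla w|^pdx+C\int Q\,dx .
\]
For the second step, use Young's inequality where $|\nabla v|\le|\nabla w|$. Elsewhere the integrand is at most $2|\nabla v|^p\le CQ$.

On $\{y>sw\}$ we have $\xi>1-1/s$, so $\int_{\{y>sw\}}|\nabla w|^pdx\le C\int Q\,dx$. On the same set, $|\nabla(y-sw)|^p\le C(Q+|\nabla w|^p)$. We conclude by \eqref{breg}.
\end{proof}

From here to the end of Section 4, fix $k\in(0,k^*)$. Let $u^*$ be a weak solution of $(P_{k^*})$, and set
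\[
g=(k/k^*)^{\frac1{p-1}}u^*,\qquad h=(k/k^*)^{\frac1q}u^* .
\]
Then $-\Delta_pg=h^q\sigma+k\mu$. Since $q>p-1$, we have $h=s^3g$ for some $s>1$. Take $\sigma_n,\mu_n$ from Lemma \ref{appr}, and define
\[
w_n=T_nh\le g,\qquad u_n=\lim_{j\to\infty}T_n^jh\le w_n,\qquad P_ny=(y-sw_n)_+ .
\]
The limit is decreasing, and $u_n$ is the largest fixed point of $T_n$ that lies below $h$ $\sigma_n$-almost everywhere. On $\{y>s^2g\}$ we have $P_ny\ge(1-1/s)y$. Hence
\begin{equation}\label{tail}
\int_{\{y>s^2g\}}y^{q+1}d\sigma\le C|P_ny|_\sigma^{q+1}\quad\text{for all }y\in X.
\end{equation}

We split the nonlinearity at the height $h$:
\[
f_0(x,t)=\big(\min\{\max\{t,u_n(x)\},h(x)\}\big)^q,\qquad f_1(x,t)=(t_+^q-h(x)^q)_+ .
\]
With $F_i(x,t)=\int_0^tf_i(x,r)\,dr$, the functionals
\begin{gather*}
I_n(y)=\frac1p\|y\|^p-\int F_0(x,y)\,d\sigma_n-k\int y\,d\mu_n,\\
D_n(y)=I_n(y)-I_n(u_n),\qquad H_n(y)=\int F_1(x,y)\,d\sigma_n
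\end{gather*}
are of class $C^1$ on $X$. Since $f_0+f_1=\max\{t,u_n\}^q$,
\begin{equation}\label{E}
E_n(y):=J_n(y)-J_n(u_n)=D_n(y)-H_n(y)\quad\text{for }y\ge u_n .
\end{equation}

\begin{proposition}\label{stab}
$(i)$ For all $y\in X$,
\[
D_n(y)\ge c\|P_ny\|^p,\qquad H_n(y)\le C|P_ny|_\sigma^{q+1}\le CD_n(y)^{\frac{q+1}p}.
\]

$(ii)$ There is $\delta>0$, independent of $n$, such that $|P_ny|_\sigma\ge\delta$ for every fixed point $y\ge u_n$ of $T_n$ other than $u_n$.

$(iii)$ Let $\eta\in\cC$. For large $n$, every fixed point $y$ of $T_n$ with $\|P_ny\|\le M$ satisfies $\|\eta y\|\le C(\eta,M)$. In particular $\eta u_n$ is bounded in $X$.
\end{proposition}

\begin{proof}
$(i)$ Since $u_n^q\le f_0\le h^q$, the functional $I_n$ is coercive and attains its minimum. A minimizer $y$ satisfies $u_n=T_nu_n\le y\le T_nh\le h$. It is therefore a fixed point of $T_n$, and it equals $u_n$. Using $f_0\le h^q$ and the equation for $w_n$, we get for any $y\in X$
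\begin{align*}
D_n(y)&\ge I_n(y)-I_n(\min\{y,w_n\})\\
&\ge\frac1p\int_{\{y>w_n\}}(|\nabla y|^p-|\nabla w_n|^p)\,dx-\int(y-w_n)_+(h^qd\sigma_n+k\,d\mu_n)\\
&=\int_{\{y>w_n\}}\cB(\nabla y,\nabla w_n)\,dx .
\end{align*}
Lemma \ref{key} gives the first inequality. The others follow from \eqref{tail}, \eqref{sig} and $(q+1)H_n(y)\le\int_{\{y>h\}}y^{q+1}d\sigma_n$.

$(ii)$ By the maximality of $u_n$ we have $\sigma_n(\{y>h\})>0$, so $|P_ny|_\sigma>0$. Test the difference of the equations for $y$ and $w_n$ with $(y-w_n)_+$. Lemma \ref{key}, \eqref{breg} and \eqref{tail} give
\[
c|P_ny|_\sigma^p\le\int(y^q-h^q)(y-w_n)_+d\sigma_n\le\int_{\{y>h\}}y^{q+1}d\sigma_n\le C|P_ny|_\sigma^{q+1}.
\]
The claim follows because $q+1>p$.

$(iii)$ Let $\eta_0\in\cC$ equal $1$ on $\supp\eta$. On this set $y\le s\eta_0g+P_ny$, and the right side is bounded in $X$ because $u^*$ satisfies \eqref{bc}. Testing the equation with $\eta^py$, we obtain
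\[
\|\eta y\|^p\le C\int y^p|\nabla\eta|^pdx+C\int\eta^py^{q+1}d\sigma+C\|\eta_0\mu\|_{X^*}\|\eta y\|\le C+C\|\eta y\| .
\]
The last assertion holds since $P_nu_n=0$.
\end{proof}

The next estimate lets us go one step backwards along a descending orbit.

\begin{lemma}\label{back}
Let $y\in X$ and $y'=T_ny$ satisfy $y\ge y'\ge u_n$, $E_n(y')\ge0$ and $E_n(y)\le M$. Then
\[
\|P_ny\|^p\le C\big(M+|P_ny'|_\sigma^{q+1}\big).
\]
\end{lemma}

\begin{proof}
On $\{y>sy'\}$ we have $\beta(y,y')\ge cy^{q+1}$. By \eqref{dec}, the integral of $y^{q+1}d\sigma_n$ over this set is at most $CM$. On $\{h<y\le sy'\}$ we have $y'>s^2g$, and \eqref{tail} applies to $y'$. Hence $H_n(y)\le C(M+|P_ny'|_\sigma^{q+1})$. Finally, $c\|P_ny\|^p\le D_n(y)\le M+H_n(y)$.
\end{proof}

\section{Mountain pass and second solution}

Fix $\phi\in C_c^\infty(\Omega)$ with $\phi\ge\chi_B$. By Lemma \ref{univ}, $|\nabla u_n|^{p-1}$ is bounded in $L^1(\supp\phi)$. Also $(u_n+t\phi)^{q+1}\ge u_n^{q+1}+(t\phi)^{q+1}$. Therefore
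\begin{equation}\label{ray}
E_n(u_n+t\phi)\le C(t+t^p)-ct^{q+1}\le L\quad\text{for all }t\ge0,
\end{equation}
with $L$ independent of $n$.

\begin{lemma}\label{mp}
For every $n$ and every $R\ge1$ there is $z\in X$, $z\ne u_n$, such that
\[
z\ge u_n,\qquad-\Delta_pz\ge z^q\sigma_n+k\mu_n,\qquad E_n(z)\le L+1,\qquad H_n(z)\le R+1 .
\]
Moreover, $z=T_nz$ if $H_n(z)\le R$.
\end{lemma}

\begin{proof}
For $\epsilon>0$ let
\[
\Psi(t)=t+\epsilon^{-1}(t-R)_+^2,\qquad\cE(y)=D_n(y)-\Psi(H_n(y)).
\]
By Proposition \ref{stab}$(i)$ there is $d\in(0,1)$ such that $H_n\le D_n/2$, and hence $\cE\ge D_n/2\ge0$, on $\{D_n\le d\}$. By \eqref{ray}, $\cE(u_n+t\phi)<0$ for some large $t$. Every path from $u_n$ to this point meets $\{D_n=d\}$. Since $\cE(u_n)=0$, we have a mountain pass geometry, and its level lies in $[d/2,L]$.

In this proof $C_n$ denotes constants that may depend on $n$ but not on $\epsilon$. A direct computation gives $tf_1\ge(q+1)F_1$, and $t\Psi'(t)\ge\Psi(t)$ by convexity. As $0\le f_0\le h^q$, it follows that
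\begin{equation}\label{AR}
(q+1)\cE(y)-\langle\cE'(y),y\rangle\ge\Big(\frac{q+1}p-1\Big)\|y\|^p-C_n(1+\|y\|).
\end{equation}
Thus Palais--Smale sequences are bounded. They have convergent subsequences by \eqref{sig} and the continuity of $\G$. The Mountain Pass Theorem \cite{AR} gives a critical point $z$ with $d/2\le\cE(z)\le L$. It solves
\[
-\Delta_pz=\big(f_0(x,z)+\kappa f_1(x,z)\big)\sigma_n+k\mu_n,\qquad\kappa=\Psi'(H_n(z))\ge1 .
\]
Hence $z\ge u_n$, $z\neq u_n$, and the required differential inequality holds.

If $H_n(z)\le R$, then $\kappa=1$ and $E_n(z)=\cE(z)$, and we are done. Suppose that $H_n(z)>R$. By \eqref{AR}, $\|z\|\le C_n$, and so
\[
(q+1)\kappa H_n(z)\le\kappa\langle H_n'(z),z\rangle=\langle D_n'(z),z\rangle\le C_n .
\]
This gives $\kappa\le C_n$. Hence $H_n(z)-R\le C_n\epsilon$ and $E_n(z)\le L+C_n^2\epsilon$. It remains to take $\epsilon$ small.
\end{proof}

\begin{proposition}\label{chain}
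Along a subsequence, there are integers $j_n\to\infty$ and functions $y_{n,i}\in X$, $0\le i\le j_n$, such that:

$(a)$ $u_n\le y_{n,i}\le y_{n,i+1}$ and $y_{n,i}=T_ny_{n,i+1}$ for $i<j_n$;

$(b)$ $|P_ny_{n,0}|_\sigma\ge\delta$, and $\|P_ny_{n,i}\|\le M_i$ with $M_i$ independent of $n$;

$(c)$ for each $\eta\in\cC$, $\|\eta y_{n,i}\|\le C(\eta)$ for all large $n$ and all $i\le j_n$.
\end{proposition}

\begin{proof}
Let
\[
d_n=\inf\{D_n(y):\ y=T_ny,\ y\ge u_n,\ y\ne u_n\},
\]
with $\inf\emptyset=\infty$.

{\it Case 1: $\liminf d_n<\infty$.} Along a subsequence, choose such fixed points with bounded $D_n$, and let $y_{n,i}$ be the chosen fixed point for all $i\le j_n:=n$. All the claims follow from Proposition \ref{stab}.

{\it Case 2: $d_n\to\infty$.} For large $n$, take $z$ from Lemma \ref{mp} with
\[
R=R_n:=\min\{n,d_n-L-3\}\to\infty .
\]
The orbit $z_j=T_n^jz$ decreases, and $-\Delta_pz_j\ge z_j^q\sigma_n$ for all $j\ge0$. It converges in $X$ to a fixed point $z_\infty\ge u_n$. By \eqref{dec} and the monotonicity of $H_n$,
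\[
D_n(z_\infty)\le E_n(z)+H_n(z)\le L+R_n+2<d_n .
\]
Hence $z_\infty=u_n$. In particular $z$ is not a fixed point, so $H_n(z)>R_n$. By Proposition \ref{stab}$(i)$,
\begin{equation}\label{big}
|P_nz_0|_\sigma\to\infty\quad\text{as }n\to\infty .
\end{equation}

If $v\in X$ and $u_n\le v\le z$, then $u_n\le T_n^jv\le z_j$. Thus $T_n^jv\to u_n$ in $X$, and \eqref{dec} gives
\begin{equation}\label{pos}
E_n(v)\ge0\quad\text{whenever }u_n\le v\le z .
\end{equation}
Since $E_n(z_j)\le L+1$, each $z_j$ satisfies \eqref{sub} with $b=u_n$ and $M\ge L+1$. Lemma \ref{off} and Proposition \ref{stab}$(iii)$ show that $\|\eta z_j\|\le C(\eta)$ for large $n$ and all $j$.

As $j\to\infty$, $|P_nz_j|_\sigma$ decreases to $0$. Let $j_n$ be the last index for which it is at least $\delta$, and put
\[
y_{n,i}=z_{j_n-i},\qquad0\le i\le j_n .
\]
Then $(a)$ and $(c)$ hold. By \eqref{pos}, Lemma \ref{back} applies to every $z_j$ with $M=L+1$. Starting from $|P_nz_{j_n+1}|_\sigma<\delta$, it gives the constants $M_0,M_1,\dots$ by induction. Finally $\|P_nz_0\|\le M_{j_n}$, so \eqref{big} forces $j_n\to\infty$.
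\end{proof}

\noindent{\bf Proof of Theorem \ref{t2}.}
Lemma \ref{univ} applies to $u_n$ and to $y_{n,i}$ for $i<j_n$. By Proposition \ref{A2} and a diagonal argument, we may assume that $u_n\to u$ and $y_{n,i}\to y_i$ for every $i$, both almost everywhere and $\sigma$-almost everywhere. The limits are $p$-superharmonic, and $u\le y_0\le y_1\le\cdots$. Since $u_n\le g$, dominated convergence and Proposition \ref{stab}$(iii)$ show that $u$ is a weak solution of $(P_k)$.

For fixed $i$ we have $y_{n,i}\le sg+P_ny_{n,i}$. Here $g^q\in L^1_{loc}(\sigma)$, and $P_ny_{n,i}$ is bounded in $L^{q+1}(\sigma)$ by $(b)$. Thus the functions $y_{n,i}^q$ are locally equi-integrable for $\sigma$. We pass to the limit in $(a)$ and find
\begin{equation}\label{lim}
-\Delta_py_i=y_{i+1}^q\sigma+k\mu\quad\text{for all }i\ge0 .
\end{equation}

By $(b)$ and \eqref{sig}, a subsequence of $P_ny_{n,0}$ converges in $L^{q+1}(\sigma)$ to some $v\ge0$ with $|v|_\sigma\ge\delta$. Since $P_ny_{n,0}\le y_{n,0}-u_n$, we get $y_0-u\ge v$ $\sigma$-almost everywhere. Hence $y_0\not\equiv u$.

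Let $U=\sup_iy_i$. By Lemma \ref{univ} and Fatou's lemma, $U\in L^{p-1}_{loc}(\Omega)$, so $U$ is $p$-superharmonic. Proposition \ref{A2} and monotone convergence in \eqref{lim} give
\[
-\Delta_pU=U^q\sigma+k\mu .
\]
By $(c)$, $\eta y_i\in X$ and $\|\eta y_i\|\le C(\eta)$ for all $i$. Therefore $\eta U\in X$, and $U$ is a weak solution with $U\ge y_0\ge u$ and $U\not\equiv u$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{cor}.}
Condition \eqref{sig} is the Rellich--Kondrachov theorem, and \eqref{mu} holds with $K=\supp\mu$. The renormalized solution given by \cite{PV} has a $p$-superharmonic representative, so $k^*>0$. Now apply Theorems \ref{t1} and \ref{t2}. \hfill$\Box$

\section{Critical and supercritical exponents}

\noindent{\bf Proof of Theorem \ref{t3}.}
Let $\gamma=N-mq$. The condition $q\ge p^*-1$ is equivalent to $\gamma\ge m$. Define
\[
W(a)=\frac{a^{q+1}}{q+1}+ka-\frac\gamma pm^{p-1}a^p,\qquad k_0=\max_{a>0}\big(\gamma(ma)^{p-1}-a^q\big)>0 .
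\]
Then $W'$ has two positive zeros if $k<k_0$, one if $k=k_0$, and none if $k>k_0$. Let $a_-$ be the smallest zero.

{\it Existence.} For $k\le k_0$, the function $\bar u=a_-|x|^{-m}$ satisfies $-\Delta_p\bar u=\bar u^q+k\mu$. By Proposition \ref{A4}, the sequence
\[
v_0=0,\qquad v_j=\G\big[\chi_{\{\bar u<j\}}(v_{j-1}^q+k|x|^{-mq})\big]
\]
increases and satisfies $v_j\le\min\{\bar u,j\}$. Its limit solves the equation, and \eqref{bc} follows by testing with $\eta^pv_j$.

{\it Regularity.} Let $u$ be a weak solution for some $k>0$. If $q=p^*-1$, then $u^{q-p+1}\in L^{N/p}$ away from the origin. The local form of the Moser iteration in \cite{GV} shows that $u$ is bounded there. If $q>p^*-1$, this is assumed. In both cases $u\in C^1(\overline{B_1}\setminus\{0\})$ by \cite{Li}, and its outer normal derivative on $\partial B_1$ is negative by \cite{V}. Proposition \ref{A1}, applied to $r^mu(r\,\cdot)$ in $B_2$, gives $u\ge c|x|^{-m}$ near the origin.

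{\it Symmetry.} We use a variant of the moving plane method \cite{GNN}. Fix $\lambda_0\in(0,1)$. For $\lambda\in[\lambda_0,1)$ put $\Sigma_\lambda=B_1\cap\{x_1>\lambda\}$, $x^\lambda=(2\lambda-x_1,x')$, $u^\lambda(x)=u(x^\lambda)$ and
\[
\omega(\lambda)=\sup_{x\in\Sigma_\lambda}\frac{(u(x)-u^\lambda(x))_+}{x_1-\lambda}.
\]
Since $u\to\infty$ at the origin, we can modify $u$ near $0$ to a function in $C^1(\overline{B_1})$ without changing $\omega$. Hence $\omega$ is continuous, and $\omega(\lambda)=0$ for $\lambda$ near $1$.

We have $|x|^2-|x^\lambda|^2=4\lambda(x_1-\lambda)$. If $x^\lambda$ is close to $\partial B_1$, the segment $[x^\lambda,x]$ is therefore short and $\partial_1u<0$ on it. Thus $u^\lambda\ge c>0$ on $\Sigma_\lambda\cap\{u>u^\lambda\}$, uniformly in $\lambda$. On this set,
\[
u^q-(u^\lambda)^q\le C\omega(\lambda)(x_1-\lambda),\qquad|x^\lambda|^{-mq}-|x|^{-mq}\ge2mq\lambda_0(x_1-\lambda).
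\]
So there is $\omega_0>0$ such that $-\Delta_pu\le-\Delta_pu^\lambda$ on this set whenever $\omega(\lambda)\le\omega_0$. Testing with $(u-u^\lambda)_+$ in $\Sigma_\lambda$ then gives $\omega(\lambda)=0$. By continuity, $\omega\equiv0$. As $\lambda_0$ and the direction are arbitrary, $u$ is radial.

{\it Uniqueness.} Integration of the equation over $B_r$ shows that $u'(r)<0$. In the variables $t=-\log r$, $a=r^mu$ and $b=(r^{m+1}|u'|)^{p-1}$, it reads
\begin{equation}\label{flux}
b(t)=\int_t^\infty e^{-\gamma(\tau-t)}\big(a(\tau)^q+k\big)\,d\tau .
\end{equation}
Thus $a(0)=0$, $a>0$ for $t>0$, $b>0$, and
\[
\dot a=b^{\frac1{p-1}}-ma,\qquad\dot b=\gamma b-a^q-k .
\]
Let $\cH=\cK+W(a)$, where $\cK=\frac{p-1}pb^{\frac p{p-1}}-mab+\frac1p(ma)^p$. We have $\cK\ge0$, with equality exactly when $\dot a=0$. Moreover
\begin{equation}\label{lyap}
\dot\cH=(\gamma-m)\big(b-(ma)^{p-1}\big)\dot a\ge0 .
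\end{equation}

We claim that $\dot a>0$ for all $t$. This holds at $t=0$. Suppose that $t_1$ is the first zero of $\dot a$, and let $a_1=a(t_1)$. By \eqref{lyap}, $W<W(a_1)$ on $[0,a_1)$, so $\dot b(t_1)=-W'(a_1)\le0$. The inequality is strict, since an equilibrium cannot be reached in finite time. Hence $\dot a<0$ just after $t_1$. From then on $\cK\ge W(a_1)-W(a)$. It follows that $\dot a$ stays negative and is eventually bounded away from zero. This contradicts $a>0$.

By the claim and \eqref{flux}, $b\ge a^q/\gamma$. Since $q>p-1$ and $a$ does not blow up in finite time, $a$ increases to a finite limit $a_\infty$. By \eqref{flux}, $b$ converges as well, and the limit is an equilibrium. Thus $W'(a_\infty)=0$ and $\cH\to W(a_\infty)$, so that $W<W(a_\infty)$ on $[0,a_\infty)$. This forces $k\le k_0$ and $a_\infty=a_-$.

Each orbit is therefore a graph $b=b(a)$ over $(0,a_-)$, and this graph determines the solution because $a(0)=0$. Two different graphs do not meet, say $b_1<b_2$. Since $\partial_b\cK>0$ where $\dot a>0$, the difference $\cH_2-\cH_1$ is positive. By \eqref{lyap}, its derivative in $a$ is $(\gamma-m)(b_2-b_1)\ge0$. But it tends to $0$ as $a\to a_-$, a contradiction. \hfill$\Box$

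\section{Appendix: $p$-superharmonic functions}

We refer to \cite{HKM} for the following facts. A $p$-superharmonic function $u$ is quasicontinuous and is finite outside a set of zero $p$-capacity. Its truncations $\min\{u,j\}$ are supersolutions in $W^{1,p}_{loc}$, and they define $\nabla u$. An increasing limit of $p$-superharmonic functions is $p$-superharmonic unless it is identically infinite.

Elements of $X$ are always taken quasicontinuous, and $p$-superharmonic when $-\Delta_pu\ge0$. Nonnegative measures in $X^*$, and measures $\sigma$ satisfying \eqref{sig}, vanish on sets of zero capacity. Hence inequalities that hold almost everywhere between quasicontinuous functions also hold almost everywhere for these measures.

\begin{proposition}\label{A1}
Let $B\subset\Omega$ be a closed ball and let $S\subset\Omega$ be compact. Every nonnegative $p$-superharmonic $u$, with Riesz measure $\nu$, satisfies
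\[
\int_S(u^{p-1}+|\nabla u|^{p-1})\,dx+\nu(S)\le C\big(\inf_Bu\big)^{p-1}.
\]
\end{proposition}

\begin{proof}
The weak Harnack inequality \cite[Chapter 3]{HKM}, used along chains of balls, bounds the local $L^r$ norms of $u$ by $C\inf_Bu$ for $r<\frac{N(p-1)}{N-p}$. For small $\epsilon>0$, the Caccioppoli inequality
\[
\int\varphi^pu^{-1-\epsilon}|\nabla u|^pdx\le C_\epsilon\int u^{p-1-\epsilon}|\nabla\varphi|^pdx
\]
and H\"older's inequality give the gradient bound. Testing the equation with a cutoff function bounds $\nu(S)$.
\end{proof}

\begin{proposition}\label{A2}
Let $u_n\ge0$ be $p$-superharmonic and bounded in $L^{p-1}_{loc}(\Omega)$. A subsequence converges almost everywhere to a $p$-superharmonic function $u$, and $-\Delta_pu_n\to-\Delta_pu$ as measures. Under \eqref{sig}, it can be chosen to converge $\sigma$-almost everywhere as well.
\end{proposition}

\begin{proof}
The first assertion combines the compactness theorem of \cite{KM} and the weak continuity theorem of \cite{TW}. For $\varphi\in C_c^\infty(\Omega)$, the Caccioppoli inequality shows that $\varphi\min\{u_n,j\}$ is bounded in $X$. By \eqref{sig} it converges to $\varphi\min\{u,j\}$ in $L^{q+1}(\sigma)$. A diagonal argument finishes the proof.
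\end{proof}

\begin{proposition}\label{A3}
Let $u\ge0$ be $p$-superharmonic with Riesz measure $\nu$, and let $\nu^d$ be the part of $\nu$ that vanishes on sets of zero capacity. Then $\nu_j=-\Delta_p\min\{u,j\}$ satisfies $\nu_j\ge\chi_{\{u<j\}}\nu^d$ and $\nu_j\to\nu$.
\end{proposition}

\begin{proof}
The convergence holds because $|\nabla u|^{p-1}\in L^1_{loc}$. By \cite{KKT}, $u$ is a local renormalized solution. In particular,
\[
\int|\nabla u|^{p-2}\nabla u\cdot\nabla(\theta(u)\varphi)\,dx=\int\theta(u)\varphi\,d\nu^d
\]
for $\varphi\in C_c^\infty(\Omega)$ and every Lipschitz $\theta$ that vanishes for large arguments. Take $\varphi\ge0$ and $\theta(t)=\min\{1,(j-t)_+/\epsilon\}$, use $\theta'\le0$, and let $\epsilon\to0$.
\end{proof}

\begin{proposition}\label{A4}
The operator $-\Delta_p:X\to X^*$ has a continuous, order preserving inverse $\G$. If $\nu\in X^*$, $0\le z\in W^{1,p}_{loc}(\Omega)$ and $\nu\le-\Delta_pz$, then $\G[\nu]\le z$.
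\end{proposition}

\begin{proof}
The first assertion is the standard consequence of the uniform convexity of $X$ and the weak comparison principle. For the second, solve $-\Delta_pv_l=\nu$ in $W_0^{1,p}(\Omega_l)$, where $\Omega_l\Subset\Omega$ is an exhaustion. Then $v_l\le z$ by comparison. The $v_l$ form a minimizing sequence for $\frac1p\|v\|^p-\langle\nu,v\rangle$ in $X$, so they converge to $\G[\nu]$.
\end{proof}

\end{document}
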